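\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathsf T}
\newcommand{\sfe}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cone}{\operatorname{cone}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{Near-Linear Bounds on the Combinatorial Diameter\\ of Random Polytopes in Standard Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the feasible region $\{y \in \R^m_+ : A^\T y = c\}$ of a linear program with $n$ equations, the Hirsch conjecture predicted a combinatorial diameter of at most $n$. We show that random instances obey this prediction up to a subpolynomial factor, for \emph{all} pairs of vertices. If the $m \geq \exp(\log^5 n)$ columns are drawn uniformly from the sphere, then with high probability the diameter lies between $n$ and $O(n^{1+O(1/\log\log m)})$. It is therefore $n^{1+o(1)}$ throughout this range, and $\Theta(n)$ once $m \geq \exp(n^{\Omega(1)})$. The same bounds hold for the bounded polytope cut out of a simplex by a random subspace of codimension $n$. We also show that appending $\exp(\log^5 n)$ random columns to an \emph{arbitrary} system brings any two nondegenerate vertices within distance $n^{2+o(1)}$, whatever their conditioning.

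The proof does not use shadow paths. We select small groups of columns with a prescribed sum, so that a single edge leads to a vertex at which many basic variables are tiny. Exchanging those variables is a smaller instance of the same problem. To start this recursion from a worst-case vertex, we show that every simplicial cone has a complete flag of faces that are large in Gaussian measure and at most quasi-polynomially thin.
\end{abstract}

\tableofcontents

\section{Introduction}

How many pivots are needed to get from one vertex of a polyhedron to another? For a linear program in standard form with $n$ equations, two bases may differ in $n$ columns, so $n$ pivots can be necessary. The Hirsch conjecture asserted that $n$ pivots always suffice. Klee and Walkup~\cite{KW67} refuted it for unbounded polyhedra and Santos~\cite{Santos} for polytopes. A disproof of the polynomial Hirsch conjecture has recently been announced by OpenAI, as reported in~\cite{CW26}.

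The general upper bounds are quasi-polynomial. Two vertices of a system with $n$ equations share a face of dimension at most $n$ with at most $2n$ facets. The bound of Kalai and Kleitman~\cite{KK92}, as refined by Todd~\cite{Todd14}, then gives a distance of at most $n^{\log_2 n}$; see~\cite{LGY26} for a recent refinement. Better bounds are known under structural assumptions, for example for $0/1$ polytopes~\cite{Naddef}, for bounded subdeterminants~\cite{DH16}, and for duals of neighborly polytopes~\cite{Kalai91}. If the worst case is superpolynomial, it becomes all the more relevant to ask how close Hirsch's prediction is to the truth for a typical polytope.

\subsection{Diameter of Random Polytopes}

Let $A \in \R^{m\times n}$ have rows $a_1,\dots,a_m$ drawn independently and uniformly from $\sfe$. Bonnet, Dadush, Grupel, Huiberts and Livshyts~\cite{BDGHL} studied $P(A) := \{x : Ax \leq 1\}$. For $m \geq 2^{\Omega(n)}$ they showed that its diameter is $\Omega(n m^{1/(n-1)})$ and $O(n^2 m^{1/(n-1)} + n^5 4^n)$ with high probability. We study the standard form polyhedra defined by the same matrix,
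\[
D(A,c) := \{y \in \R^m_+ : A^\T y = c\}, \qquad
D(A) := \Big\{y \in \R^m_+ : A^\T y = 0,\ \sum_i y_i = 1\Big\}.
\]
The first is the feasible region of the dual of $\max\{\langle c,x\rangle : x \in P(A)\}$, and its Hirsch bound is $n$. The second is a bounded polytope with Hirsch bound $n+1$. After rescaling the coordinates, it is the section of a simplex by a uniformly random subspace of codimension $n$. Equivalently, it has the combinatorial type of the intersection of $m$ random hemispheres of $\mathbb{S}^{m-n-1}$, the model of Cover and Efron~\cite{CE67}. Our main result determines both diameters up to a factor $n^{o(1)}$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n \geq C$ and $m \geq \exp(\log^5 n)$, let $c \in \R^n\setminus\{0\}$ be fixed, and let the rows of $A \in \R^{m \times n}$ be independent and uniform on $\sfe$. With probability at least $1-m^{-n}$,
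\[
n \leq \diam(D(A,c)) \leq C n^{1+C/\log\log m}
\quad\text{and}\quad
n+1 \leq \diam(D(A)) \leq C n^{1+C/\log\log m}.
\]
\end{theorem}

For $m \geq \exp(n^{\Omega(1)})$, which includes the whole range considered in~\cite{BDGHL}, the two bounds match up to a constant factor. So the diameter of the primal region grows without bound as $m \to \infty$, while that of the dual region stays within a constant factor of the Hirsch bound.

The difficulty in Theorem~\ref{thm:main} lies in its quantifier. There are up to $m^n$ vertices, and the worst of them have exponentially small singular values and basic variables. Our construction handles arbitrary bases, and so it also applies to worst-case systems that are supplied with extra random columns.

\begin{theorem}\label{thm:augment}
Let $C,n,m$ be as above. Let $u,v$ be nondegenerate vertices of an arbitrary polyhedron $\{y \geq 0 : By = c\}$ with $n$ independent equations and unit columns. Append to $B$ a further $m$ independent uniform columns from $\sfe$. With probability at least $1-2^{-\lfloor\sqrt m\rfloor}$, the distance from $u$ to $v$ in the enlarged polyhedron is at most $Cn^{2+C/\log\log m}$. It is at most $Cn^{1+C/\log\log m}$ if both basis matrices have inverse of norm at most $e^{\log^2 n}$ and all basic variables are at least $e^{-\log^2 n}\norm{c}$.
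\end{theorem}

Our results have two limitations. First, they concern the standard form and give no new bound for $P(A)$, so they do not settle the two questions on $P(A)$ posed in~\cite{BDGHL}. Second, they need quasi-polynomially many columns. We expect Theorem~\ref{thm:main} to hold for polynomial $m$, but our proof does not reach that range.

\subsection{Prior work}

Most probabilistic analyses bound the length of a particular path between particular vertices. Borgwardt~\cite{Borgwardt87,Borgwardt99} proved that a fixed two-dimensional projection of $P(A)$ has $O(n^2m^{1/(n-1)})$ edges in expectation. In sign-invariant models, Haimovich~\cite{Haimovich} obtained a linear bound for a parametric path. Adler and Megiddo~\cite{AM85} and Adler, Karp and Shamir~\cite{AKS87} obtained bounds for complete algorithms that are quadratic in the smaller dimension. For the smoothed model we refer to Bach and Huiberts~\cite{BH25}. These bounds hold in expectation for one pair of endpoints, and they do not survive a union bound over all bases.

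Narayanan, Shah and Srivastava~\cite{NSS} showed that a smoothed polytope has a set of vertices of nearly full measure and polynomial diameter. The bounds of~\cite{BDGHL} cover all vertices, and they rely on the local independence available when the normals are dense on the sphere. Kalai's theorem~\cite{Kalai91} covers all vertices of the dual of a neighborly polytope, with a bound that is polynomial in the dimension, here about $m-n$. As far as we know, the best published bound on the diameter of $D(A,c)$ or $D(A)$ in terms of $n$ is the worst-case one. Kaibel and Kukharenko~\cite{KaK24} obtain linear diameter by passing to a carefully designed extension of a polytope. In Theorem~\ref{thm:augment} the added columns are instead oblivious to the instance.

Several of our ingredients have antecedents. Selecting a few random columns with a prescribed sum by a second moment argument is familiar from random subset sum~\cite{Lueker} and random integer programming~\cite{DF89,BDHT}. Our version uses Nelson's hypercontractive inequality~\cite{Nelson} to allow arbitrary target distributions. Multiscale constructions of paths in random solution spaces appear in the work of Abbe, Li and Sly on the perceptron~\cite{ALS22}. The harmonic sum in Lemma~\ref{lem:flag} is the one that governs the cup game of Dietz and Sleator~\cite{DS87}.

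\subsection{Proof Overview}

\subsubsection{The Upper Bound}

Given two bases, we replace each of them by fresh random columns, a batch at a time, and arrange for the two processes to meet. Let $M$ be a large parameter, a small power of $\log m$.

\paragraph*{\bf Tiny Variables Make Room} Suppose that $\tau$ of the basic variables are far smaller than the others. As long as we only make changes on the small scale, the large variables stay positive and can be treated as free. Eliminating them leaves a system with $\tau$ equations. Exchanging the $\tau$ tiny columns for other columns is therefore a smaller instance of the original problem.

\paragraph*{\bf Steering along a Single Edge} Among $\alpha N$ Gaussian vectors, one can find $\alpha$ whose sum satisfies any given condition of probability at least $N^{-\alpha/4}$ (Lemma~\ref{lem:select}). Hence about $l/M$ columns suffice to prescribe $l$ coordinates to high precision. Suppose that $l$ original columns are gone and that about $l/M$ variables are tiny. We exchange the tiny columns for a group selected in this way. The group is chosen so that, along one edge, it grows to full size while the next $l/M$ original columns become tiny. A system with $k$ equations thus reduces to systems with $O(k/M)$ equations each and $O(k)$ equations in total. The recursion has depth $O(\log n/\log M)$ and loses a constant factor per level.

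\paragraph*{\bf Worst-Case Vertices} At the start no variable need be tiny, and the first groups are too small to control all coordinates. The uncontrolled coordinates are Gaussian, so we must aim for faces of the original cone that have large Gaussian measure. We also need these faces to contain a ball, to absorb the changes made by the recursion. Lemma~\ref{lem:flag} provides a complete flag of such faces for every simplicial cone. A batch must be cut short when the scale of the flag jumps or when a column is nearly dependent on the others. For arbitrary bases this costs at most a factor $n$. For bases of a random matrix, a union bound shows that it costs no more than the recursion does.

\subsubsection{The Lower Bound}

With high probability each half of the columns supports a vertex, and a pivot changes only one column.

\subsection{Organization}

Section~\ref{sec:prelims} fixes the terminology and parameters and proves the selection lemma. Section~\ref{sec:upper} constructs the flag, describes the replacement procedure, and proves Theorem~\ref{thm:augment} and the upper bounds of Theorem~\ref{thm:main}. The lower bounds are proved in Section~\ref{sec:lower}.

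\section{Preliminaries}\label{sec:prelims}

Throughout, $n$ exceeds a sufficiently large absolute constant and $m \geq \exp(\log^5 n)$. Logarithms are natural, and $\norm{\cdot}$ is the Euclidean or operator norm. Rescaling a column by a positive factor does not change the graph of any of our polyhedra. We may therefore regard a random column as either a uniform unit vector or a standard Gaussian vector.

\subsection{Parameters}

Let $N := \lceil m^{1/3}\rceil$ and $M := \lceil (\log m)^{1/5}\rceil$. Let $J$ be the least positive integer with $n \leq 2(M/4)^J$, and put
\[
K := 7J+8, \qquad \eta := m^{-1/(1000KM)}, \qquad \eps := \eta^{10K}, \qquad \delta := \eps^2 .
\]
Since $M \geq \log n$, we have
\begin{equation}\label{eq:params}
J \leq 1+\frac{6\log n}{\log\log m}, \qquad K \leq M, \qquad \log\frac1\eta \geq \frac{\log^3 n}{4000}, \qquad \delta^{-4M} \leq N^{1/4}.
\end{equation}
In particular $1/\eta$ exceeds every fixed power of $n^{\log n}$. We use this without comment to absorb polynomial factors.

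\subsection{Systems and Walks}

\begin{definition}
A \emph{system} $(E,g)$ consists of a subspace $E \subseteq \R^n$, of dimension $k$ say, and a nonzero vector $g \in E$. A \emph{column} is a vector of $\R^n$ of norm at most $n^3$. Within a system we identify each column with its orthogonal projection onto $E$.

A \emph{solution} assigns nonnegative weights $y_v$ to finitely many columns so that $\sum y_v v = g$. Its \emph{mass} is $\sum y_v$. A \emph{walk} of length $\ell$ is a sequence of $\ell+1$ solutions in which any two consecutive ones together use at most $k+1$ columns.

A basis $U$ of $E$ is \emph{feasible} if $U^{-1}g > 0$, and we identify it with this solution. It is \emph{$\kappa$-good} if $\norm{U^{-1}} \leq \eta^{-\kappa}$ and all entries of $U^{-1}g$ are at least $\eta^2\norm g$.
\end{definition}

Suppose that the columns used by any two consecutive solutions have maximal rank. Then these two solutions lie on a common face of dimension at most one. A walk of length $\ell$ between two vertices therefore shows that their distance is at most $\ell$.

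\begin{lemma}\label{lem:base}
In a system of dimension $k \leq 2$, any two feasible bases are joined by a walk of length at most $5$ whose mass never exceeds the larger of their masses.
\end{lemma}
\begin{proof}
The polyhedron of solutions supported on the two bases has at most six vertices. From each vertex, a path of non-increasing mass leads to the face of minimum mass, and the graph of that face is connected.
\end{proof}

\subsection{Gaussian Estimates}

We use the following standard facts, in dimension $h \leq n$.
\begin{itemize}
\item[(G1)] A standard Gaussian vector has norm at most $3\sqrt n$, except with probability $e^{-n}$.
\item[(G2)] An $h \times h$ standard Gaussian matrix $\Gamma$ satisfies $\Pr[\norm{\Gamma^{-1}} \geq t] \leq 3\sqrt h/t$; see~\cite{SST06}.
\item[(G3)] A uniform unit vector lies within distance $t$ of a fixed subspace of codimension $j$ with probability at most $(nt)^j$.
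\item[(G4)] If a polyhedron has standard Gaussian measure $\gamma$, then the integral of the Gaussian density over its boundary is at least $\sqrt{2/\pi}\,\min(\gamma,1-\gamma)$. This follows from the Gaussian isoperimetric inequality~\cite{Borell}.
\item[(G5)] If $X,X'$ are jointly Gaussian standard vectors with $\E[X{X'}^\T] = \rho I$, $\rho \in [0,1]$, then $\E[f(X)f(X')] \leq \norm{f}_{L^{1+\rho}}^2$ for all $f \geq 0$; see~\cite{Nelson}.
\end{itemize}

\subsection{Selecting Columns with a Prescribed Sum}

\begin{lemma}\label{lem:select}
Let $\alpha \leq n$, and let $f \leq N^{\alpha/4}$ be a probability density with respect to the standard Gaussian measure on $\R^n$. From $\alpha N$ independent standard Gaussian vectors one can select, by a randomized rule, $\alpha$ vectors $v_1,\dots,v_\alpha$ with the following property. Their joint law is within total variation distance $nN^{-1/4}$ of the law with density $f\big((v_1+\dots+v_\alpha)/\sqrt\alpha\big)$ with respect to the product Gaussian measure.
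\end{lemma}
\begin{proof}
Arrange the vectors in $\alpha$ rows of $N$. A transversal picks one vector from each row, and its value is $f$ of its normalized sum. Let $\Theta$ be the average value of a transversal, so $\E\Theta = 1$. Select a transversal with probability proportional to its value, and arbitrarily if $\Theta = 0$.

Compare this with the experiment that picks a uniform transversal, draws its vectors from the target law, and draws all other vectors from the standard Gaussian law. In that experiment the array has density $\Theta$, and given the array the transversal is distributed as in our rule. So the total variation distance is at most $\E|\Theta-1|$.

Two uniform transversals agree in exactly $j$ rows with probability at most $\binom\alpha j N^{-j}$. Their normalized sums then have correlation $\rho = j/\alpha$. By (G5), the expected product of their values is at most $\norm f_{L^{1+\rho}}^2 \leq \norm f_\infty^{2\rho} \leq N^{j/2}$. Hence $\E\Theta^2 \leq (1+N^{-1/2})^\alpha$, which gives $\E|\Theta-1| \leq nN^{-1/4}$.
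\end{proof}

\section{Replacing bases and upper bounding the diameter}\label{sec:upper}

In the first three subsections we fix a system $(E,g)$ of dimension $k$ and a feasible basis $U$, and we describe how to replace $U$ by fresh columns. The last two subsections carry out the recursion and apply it to random matrices.

\subsection{A flag of fat faces}

Given an ordering $u_1,\dots,u_k$ of $U$, write for $0 \leq l \leq k$
\[
F_l := \cone(u_{l+1},\dots,u_k), \qquad L_l := \spn F_l, \qquad d_l := \dist(g,L_l).
\]
For a measurable subset $R$ of a subspace $L$ and $\sigma > 0$, let
\[
\mu_\sigma(R) := (2\pi\sigma^2)^{-\dim L/2}\int_R e^{-\norm{x-g}^2/(2\sigma^2)}\,dx ,
\]
where the integral is over $L$. For a face and its subsets, $L$ is the span of the face. For $L=\{0\}$ the integral is evaluation at $0$.

\begin{lemma}\label{lem:flag}
There are an ordering of $U$, scales $0 < \sigma_1 \leq \dots \leq \sigma_k$ and sets $R_l \subseteq F_l$ such that for all $1 \leq l \leq k$:
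\begin{enumerate}
\item[(a)] $\sigma_l \leq d_l \leq n\sigma_l$;
\item[(b)] $\mu_{\sigma_l}(R_l) \geq n^{-6l}$;
\item[(c)] every $x \in R_l$ has $\norm{x-g} \leq n^2\sigma_l$, and all points of $L_l$ within distance $\eta\sigma_l$ of $x$ lie in $F_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda := 2\sqrt{\log n}$ and $\sigma_0 := 0$. Given $F_l$ with $l<k$, let $\bar g_l$ be the projection of $g$ onto $L_l$ and let $e_l := \dist(\bar g_l, L_l\setminus F_l)$. Note that $e_0>0$. Put $\sigma_{l+1} := \max(\sigma_l, e_l/\lambda)$, and let $F_{l+1}$ be a facet of $F_l$ that maximizes $\mu_{\sigma_{l+1}}$.

\emph{Measure.} We have $\mu_\sigma(F_l) = e^{-d_l^2/(2\sigma^2)}\gamma$, where $\gamma$ is the probability that a Gaussian vector in $L_l$ with mean $\bar g_l$ and covariance $\sigma^2I$ lies in $F_l$. Take $\sigma = \sigma_{l+1}$. Since $e_l \leq \lambda\sigma$, one facet inequality alone gives $1-\gamma \geq n^{-3}$. By (G4), the facets of $F_l$ have total measure at least $2(1-\gamma)\mu_\sigma(F_l)$, so
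\begin{equation}\label{eq:down}
\mu_{\sigma_{l+1}}(F_{l+1}) \geq n^{-4}\mu_{\sigma_{l+1}}(F_l).
\end{equation}
If $\sigma_{l+1} > \sigma_l$, then all facets are at distance at least $\lambda\sigma$ from $\bar g_l$, so $\gamma \geq 1/2$. Thus $\mu_{\sigma_1}(F_0) \geq 1/2$, and $\mu_{\sigma_{l+1}}(F_l) \geq \mu_{\sigma_l}(F_l)/2$ for $l \geq 1$. It follows that $\mu_{\sigma_l}(F_l) \geq n^{-5l}$, and hence $d_l \leq n\sigma_l$. Also $d_{l+1} \geq \max(d_l,e_l)$, so $d_l \geq \sigma_l$ by induction. This proves (a). The part of $F_l$ at distance more than $n^2\sigma_l$ from $g$ has $\mu_{\sigma_l}$-measure at most $e^{-n^3}$, which is less than half of the total.

\emph{Thickness.} Fix $l^* \geq 1$. The case $l^*=k$ is immediate with $R_k=\{0\}$, so let $l^*<k$. Rescale so that $\sigma_{l^*} = 1$, write $\mu = \mu_1$, and let $B$ be the ball of radius $n^2$ around $g$. Let $l^- < l^*$ be the largest index with $\sigma_{l^-} < 1$. For $l^- \leq l \leq l^*$, let $r_l$ be the largest $r \leq n^{-2}$ such that $F_l$ contains a ball of $L_l$ with radius $r$ and center $y_l \in B$. We claim that
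\begin{equation}\label{eq:thick}
\log(1/r_{l^*}) \leq 30\log^2 n .
\end{equation}
The ball around $\bar g_{l^-}$ shows that $r_{l^-} = n^{-2}$. In the same way $r_{l^*} = n^{-2}$ if $\sigma_{l^*+1} > 1$. So assume that $\sigma_{l^-+1} = \dots = \sigma_{l^*+1} = 1$.

First, for $l^- \leq l \leq l^*$,
\begin{equation}\label{eq:thin}
\mu(F_{l+1}) \geq n^{-6}\mu(F_l)/r_l .
\end{equation}
If $r_l = n^{-2}$, this is \eqref{eq:down}. Otherwise every point of $F_l \cap B$ is reached from some facet by a normal step of length at most $r_l$. Such a step increases the density by a factor of at most $e^{3/2}$. So $\mu(F_l)/2 \leq 2r_l n\,\mu(F_{l+1})$, which gives \eqref{eq:thin}.

Second, for $l^- \leq l < l+p \leq l^*+1$,
\begin{equation}\label{eq:hull}
\mu(F_l) \geq (r_l/n^6)^p\,\mu(F_{l+p}).
\end{equation}
Indeed, let $\theta := n^{-5}$. By convexity, $F_l$ contains the points $(1-\theta)x+\theta(y_l+w)$, where $x \in F_{l+p}\cap B$ and $w$ ranges over the ball of radius $r_l$ in $L_l \cap L_{l+p}^\perp$. This parametrization is injective with Jacobian $(1-o(1))\theta^p$. It changes the exponential factor by $1+o(1)$, and $w$ ranges over a set of volume at least $(2r_l/\sqrt n)^p$.

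Put $z_l := \log(1/r_l)$. Multiplying the inequalities \eqref{eq:thin} and comparing with \eqref{eq:hull} gives
\[
z_l+\dots+z_{l+p-1} \leq p z_l+12p\log n .
\]
Let $\bar z_q$ be the average of $z_{l^*-q+1},\dots,z_{l^*}$. Taking $l = l^*-q$ and $p = q+1$ yields $z_{l^*-q} \geq \bar z_q-24\log n$. Hence $\bar z_{q+1} \geq \bar z_q-24\log n/(q+1)$. Summing over $q$,
\[
2\log n = z_{l^-} \geq z_{l^*}-24\log n\,(1+\log n),
\]
which proves \eqref{eq:thick}.

Finally, let $R_{l^*} := (1-\theta)(F_{l^*}\cap B)+\theta y_{l^*} \subseteq B$. Its measure is at least $\mu(F_{l^*})/4$, which gives (b). Each of its points is the center of a ball of radius $\theta r_{l^*} \geq \eta$ in $F_{l^*}$, which gives (c).
\end{proof}

\subsection{Batches and fresh columns}\label{sec:run}

Assume now that $k \geq 3$. Fix the flag of Lemma~\ref{lem:flag} and a number $\kappa$ with $1 \leq \kappa \leq K-7$. Write $b(l) := \lceil l/M\rceil$.

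We cut the flag at indices $0 = l_0 < l_1 = 1 < l_2 < \dots < l_q = k$. For $t \geq 2$ and $l = l_{t-1}$, let $l_t$ be the largest index at most $k$ that satisfies the following three conditions.
\begin{itemize}
\item[(B1)] $l_t \leq l+b(l)$.
\item[(B2)] $\sigma_{l_t} \leq \sigma_{l+1}/\eta$.
\item[(B3)] For $l+1 < i \leq l_t$, the distance from $u_i$ to $\spn(u_j : j > l+1,\ j \neq i)$ is at least $\eta^\kappa$.
\end{itemize}
The index $l+1$ always qualifies, and $l_2=2$.

\begin{definition}
Step $t\geq 2$ is \emph{short} if $l_t < \min(k,\ l_{t-1}+b(l_{t-1}))$. The \emph{$\kappa$-defect} $\Delta(U)$ is the sum of $l_{t-1}$ over all short steps.
\end{definition}

Put $\alpha_0 = \tau_0 = \tau_1 = 0$ and $\alpha_1 = 1$. For $t \geq 2$ put $\alpha_t := b(l_{t-1})$ and $\tau_t := 2b(l_t)-1$. Since $4b(l)-1 \leq l$ for $l \geq 3$, every step satisfies
\begin{equation}\label{eq:sizes}
l_t \leq 2M\alpha_t,\qquad \alpha_t \leq \tau_{t-1}+1, \qquad
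\alpha_{t-1}+l_t-l_{t-1}-1 \leq \tau_t \leq l_t-\tau_{t-1}-1 .
\end{equation}

\begin{lemma}\label{lem:count}
We have $\sum_t \tau_t \leq 9k+4\Delta(U)/M$ and $\Delta(U) \leq k^2$. If $U$ is $\kappa$-good, then $\Delta(U) \leq Mk$.
\end{lemma}
\begin{proof}
For $t \geq 2$ we have $\tau_t \leq 4b(l_{t-1})$. Steps with equality in (B1) therefore contribute at most $4k$ in total. Every other step is short or is the last one, and contributes at most $4+4l_{t-1}/M$. This proves the first bound, and the second is trivial.

If $U$ is $\kappa$-good, then (B3) always holds. So every short step has $\sigma_{l_t+1} > \sigma_{l_{t-1}+1}/\eta$. We have $\sigma_k \leq \norm g$ and $\sigma_1 \geq d_1/n \geq \eta^{\kappa+3}\norm g$. Hence there are at most $\kappa+3 \leq M$ short steps.
\end{proof}

After step $t$ we will hold two disjoint sets of columns: a \emph{heavy} set $H_t$ of size $l_t-\tau_t$ and a \emph{tiny} set $T_t$ of size $\tau_t$. Initially $H_0=T_0=\emptyset$. Step $t$ introduces a group $Z_t$ of $\tau_{t-1}+1$ fresh columns. The group consists of a set $S_t$ of $\alpha_t$ \emph{steering} columns, and its other members are called \emph{plain}. Let $S_0 := \emptyset$ and $X_t := \{u_i : l_{t-1}+1 < i \leq l_t\}$. We split the $l_t$ columns of $X_t \cup H_{t-1} \cup Z_t$ as follows.
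\begin{itemize}
\item $T_t$ consists of $X_t$, of $S_{t-1}$, and of as many plain columns of $H_{t-1}$ as are needed to reach size $\tau_t$.
\item $H_t$ consists of the rest. It contains $Z_t$, and $H_t \setminus S_t$ is plain.
\end{itemize}
This is possible by \eqref{eq:sizes}. We fix these choices in advance, so they depend only on $U$ and $g$.

Plain columns are independent standard Gaussian vectors. The steering columns are selected by Lemma~\ref{lem:select}. Their normalized sum $s_t := \alpha_t^{-1/2}\sum_{v\in S_t}v$ is given the law of
\begin{equation}\label{eq:plant}
s_t = \frac{g-x_t}{\sigma}-\eta\sum_{v \in H_t\setminus S_t}v-\eps\sum_{v\in T_t}v+\delta\xi_t, \qquad \sigma = \sigma_{l_t}.
\end{equation}
Here $x_t$ is drawn from the normalized restriction of $\mu_\sigma$ to $R_{l_t}$, and $\xi_t$ is uniform in the unit ball of $E \cap L_{l_t}^\perp$. They are independent of each other and of everything drawn so far. Components orthogonal to $E$ remain standard Gaussian.

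We check the hypothesis of Lemma~\ref{lem:select}. The two sums in \eqref{eq:plant} are a shift of norm at most $2\eta n^4$, and $\norm{g-x_t} \leq n^2\sigma$. So $\norm{s_t}^2$ and $\norm{g-x_t}^2/\sigma^2$ differ by at most $1$. The unit ball of $\R^l$ has volume at least $n^{-l/2}$. With $l = l_t$, the density of $s_t$ relative to the standard Gaussian law is therefore at most
\[
e^{1/2}(2\pi)^{l/2}\,\frac{(\sqrt n/\delta)^{l}}{\mu_\sigma(R_l)} \leq \delta^{-2l} \leq N^{\alpha_t/4},
\]
by Lemma~\ref{lem:flag}(b), \eqref{eq:sizes} and \eqref{eq:params}.

At the price of a failure probability $nN^{-1/4}$ per step, we assume from now on that $S_t$ has exactly the target law. After an orthogonal change of variables among its members, $S_t$ then consists of $s_t$ and $\alpha_t-1$ standard Gaussian vectors. We call these vectors and the plain columns the \emph{free vectors}. All free vectors and all $x_t,\xi_t$ are mutually independent. By (G1), the new columns of a step have norm at most $n^3$ except with probability $2ne^{-n}$, in which case we declare failure. We call this whole construction the \emph{run} of $U$. Each step examines at most $2nN$ Gaussian vectors.

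\subsection{Moving from one step to the next}

Let $E_t$ be the orthogonal complement of $L_{l_t}+\spn H_t$ in $E$, and let $g_t$ be the projection of $g$ onto $E_t$. The next lemma says that step $t$ defines a vertex, near which the problem reduces to the system $(E_t,g_t)$.

\begin{lemma}\label{lem:station}
Fix $t \geq 1$ and write $\sigma = \sigma_{l_t}$. Except with probability $n^{-6}$, the following statements hold.
\begin{enumerate}
\item[(a)] The columns $\{u_i : i > l_t\}\cup H_t\cup T_t$ form a feasible basis. We denote its solution by $p_t$.
\item[(b)] We have $\dim E_t = \tau_t$ and $\norm{g_t} \leq 2n^4\eps\sigma$. If $\tau_t \geq 1$, then $T_t$ is a $(\kappa+7)$-good basis of $(E_t,g_t)$.
\item[(c)] Every solution of $(E_t,g_t)$ of mass at most $\eta^{-2K}\norm{g_t}$ extends uniquely to a solution of $(E,g)$ by adding positive weights on the $k-\tau_t$ columns $\{u_i : i>l_t\}\cup H_t$. If $U$ is $\kappa$-good, then the extension has mass at most $\eta^{-2K}\norm g$.
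\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the square matrix formed by the columns $H_t \cup T_t$, projected onto $E\cap L_{l_t}^\perp$. We first show that
\begin{equation}\label{eq:cond}
\norm{G^{-1}} \leq \eta^{-\kappa-7}.
\end{equation}
For $t=1$, $G$ is a number of absolute value at least $d_1/\sigma_1-\delta \geq 1/2$.

Let $t \geq 2$ and $l = l_{t-1}$, and put $v := (g-x_{t-1})/\sigma_l$ and $v' := (g-x_t)/\sigma$. The columns of $G$ are $X_t \cup H_{t-1}\cup Z_t$. Apply the orthogonal changes of variables to $S_{t-1}$ and $S_t$, and add to $s_{t-1}$ and $s_t$ the multiples of plain columns that appear in \eqref{eq:plant}. These column operations and their inverses have norm at most $2$. They produce a matrix within $n^5\eps$ of $[X_t,\ v,\ v',\ \Gamma]$, where $\Gamma$ consists of $l-1$ free vectors.

This matrix is block triangular with respect to the chain
\[
L_{l_t} \subseteq L_{l+1} \subseteq W := L_l+\R g \subseteq E ,
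\]
and its blocks have norm at most $n^4$. We bound the inverses of the three diagonal blocks.
\begin{itemize}
\item The block of $X_t$ has inverse of norm at most $\sqrt n\,\eta^{-\kappa}$, by (B3).
\item The block of $(v,v')$ acts on the plane $W/L_{l+1}$. Since $x_t \in L_{l+1}$ and $x_{t-1} \in L_l$, its determinant has absolute value $d_l\dist(x_{t-1},L_{l+1})/(\sigma_l\sigma)$. By Lemma~\ref{lem:flag} and (B2), we have $d_l \geq \sigma_l$ and
\[
\dist(x_{t-1},L_{l+1}) \geq \max(\eta\sigma_l,\ \sigma_{l+1}-n^2\sigma_l) \geq \eta^2\sigma_{l+1} \geq \eta^3\sigma .
\]
As $\norm v,\norm{v'} \leq n^2$, the inverse has norm at most $\eta^{-4}$.
\item The block of $\Gamma$ is a square standard Gaussian matrix, because $W$ is deterministic. By (G2), its inverse has norm at most $\eta^{-1}$ except with probability $3\sqrt n\,\eta$.
\end{itemize}
The block triangular matrix thus has inverse of norm at most $\eta^{-\kappa-6}$. Since $\eps = \eta^{10K}$, this proves \eqref{eq:cond}.

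By \eqref{eq:cond}, every $w \in E$ is the sum of a vector in $L_{l_t}$ and a combination of $H_t\cup T_t$. Both the norm of that vector and the coefficients are at most $\eta^{-K-1}\norm w$. Now rewrite \eqref{eq:plant} as
\[
g = x_t+\frac{\sigma}{\sqrt{\alpha_t}}\sum_{v \in S_t}v+\eta\sigma\sum_{v \in H_t\setminus S_t}v+\eps\sigma\sum_{v \in T_t}v-\delta\sigma\xi_t .
\]
Absorbing the last term moves $x_t$ and each weight by at most $\eta^{-K-1}\delta\sigma \leq \eps\sigma/2$. By Lemma~\ref{lem:flag}(c) this proves (a), with weights in $[\eps\sigma/2,2\eps\sigma]$ on $T_t$. Projecting onto $E_t$ gives $\norm{g_t} \leq 2n^4\eps\sigma$, so these weights are at least $\eta^2\norm{g_t}$. The inverse of the projection of $T_t$ has norm at most $\norm{G^{-1}}$. This proves (b).

For (c), replace the part of $p_t$ on $T_t$ by the given solution. The resulting error lies in $L_{l_t}+\spn H_t$ and has norm at most $\eta^{-2K-1}\eps\sigma$. Absorbing it moves $x_t$ and the weights on $H_t$ by at most $\eta^{-3K-2}\eps\sigma \leq \eta^2\sigma$. The former stays in the relative interior of $F_{l_t}$ and the latter stay positive. Since $\sigma \leq \norm g$, the point in $F_{l_t}$ has norm at most $2n^2\norm g$ and the other weights sum to at most $3n\norm g$. If $U$ is $\kappa$-good, the mass bound follows.
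\end{proof}

To leave $p_t$, we exchange $T_t$ for all but one column of the next group. The following lemma provides the basis to aim for.

\begin{lemma}\label{lem:enter}
Let $(E',g')$ be a system of dimension $\tau \geq 1$. Let $Z$ be a set of $\tau+1$ columns, consisting of a steering set with normalized sum $s$ and of plain columns. Suppose that the $\tau$ free vectors of $Z$ are independent of $(E',g')$, and that the projection of
\[
s+\eta\sum_{v \in Z \text{ plain}}v
\]
onto $E'$ has norm at most $n^6\eps$. Then, except with probability $n^{-6}$, some $\tau$ columns of $Z$ form a $4$-good basis of $(E',g')$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the $\tau\times\tau$ standard Gaussian matrix of the projected free vectors. Replace $s$ by $-\eta$ times the sum of the plain columns. This changes the projection of $Z$ by at most $n^6\eps$ and turns it into $\Gamma\Omega$, for a fixed $\tau\times(\tau+1)$ matrix $\Omega$.

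The matrix $\Omega$ is a small perturbation of a matrix with orthonormal rows, so its singular values lie in $[1/2,2]$. Its kernel is spanned by the vector $\omega$ with entries $\alpha^{-1/2}$ on the $\alpha$ steering columns and $\eta$ on the plain columns. Let $\Omega_i$ be $\Omega$ without column $i$. A unit vector with zero $i$th entry has distance at least $\omega_i/\norm\omega \geq \eta/2$ from $\R\omega$. So $\norm{\Omega_i^{-1}} \leq 4/\eta$.

By (G1) and (G2), we may assume that $\norm\Gamma \leq 3n$ and $\norm{\Gamma^{-1}} \leq 1/\eta$. Then $\norm{(\Gamma\Omega_i)^{-1}} \leq \eta^{-3}$ for all $i$. The vector $\Gamma^{-1}g'$ has a uniformly random direction and norm at least $\norm{g'}/(3n)$. Every row of $\Omega_i^{-1}$ has norm at least $1/2$. By (G3), except with probability $n^{O(1)}\eta$, all entries of all vectors $(\Gamma\Omega_i)^{-1}g'$ have absolute value at least $\eta\norm{g'}$.

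Undoing the perturbation, any $\tau$ columns of $Z$ form a basis with inverse of norm at most $\eta^{-4}$. In each such basis, all coordinates of $g'$ have absolute value at least $\eta^2\norm{g'}$. Moreover, the kernel of $Z$ is spanned by a vector within $\eta^{-5}\eps$ of $\omega$, which is positive. So the nonnegative solutions of $Zy = g'$ form a ray. Its endpoint omits a column, and the remaining columns form the required basis.
\end{proof}

\subsection{The recursion}

\begin{proposition}\label{prop:rec}
Let $0 \leq j \leq J$ and $\kappa := 1+7(J-j)$. Let $U,V$ be feasible bases of a system $(E,g)$ of dimension $k \leq 2(M/4)^j$. Let $\Delta$ be the sum of their $\kappa$-defects, or $0$ if $k \leq 2$, and put
\[
\ell := 100^{j+1}(k+\Delta/M).
\]
There is a procedure that examines at most $2nN\ell$ independent standard Gaussian vectors and, except with probability $\ell n^{-5}$, finds a walk from $U$ to $V$ of length at most $\ell$. If $U$ and $V$ are $\kappa$-good, then $\ell \leq 3\cdot100^{j+1}k$ and all solutions on the walk have mass at most $\eta^{-2K}\norm g$.
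\end{proposition}
\begin{proof}
We use induction on $j$. For $k \leq 2$, and in particular for $j=0$, apply Lemma~\ref{lem:base}. So let $k \geq 3$. The bound on $\ell$ for good bases follows from Lemma~\ref{lem:count}.

Perform the runs of $U$ and of $V$. Both end with a tiny set of size $\tau := 2b(k)-1$ and a heavy set of size $k-\tau$. Each final heavy set contains at least $k-2\tau-1 \geq 0$ plain columns, whose positions in the run are known in advance. We use the \emph{same} $k-2\tau-1$ Gaussian vectors for that many of these positions in both runs. All other choices are independent. Each run on its own is distributed as in Section~\ref{sec:run}.

\emph{Walking along a run.} Let $p_0 := U$. For $t \in \{0,1\}$ the set $T_t$ is empty, so $p_t$ and $p_{t+1}$ together use at most $k+1$ columns.

Let $2 \leq t < q$, and project the relation \eqref{eq:plant} of step $t+1$ onto $E_t$. The point $x_{t+1}$, the columns of $H_t$ and the columns of $T_{t+1}$ all project to zero. So the projection of $s_{t+1}+\eta\sum_{v \in Z_{t+1}\setminus S_{t+1}}v$ has norm at most
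\[
\norm{g_t}/\sigma_{l_{t+1}}+\delta \leq 3n^4\eps .
\]
The free vectors of $Z_{t+1}$ are independent of $(E_t,g_t)$. Lemma~\ref{lem:enter} therefore gives a $4$-good basis $Z' \subseteq Z_{t+1}$ of $(E_t,g_t)$.

Both $T_t$ and $Z'$ are $(\kappa+7)$-good, and $\tau_t \leq 2b(k)-1 \leq 2(M/4)^{j-1}$. By induction, using new Gaussian vectors, we join them by a walk in $(E_t,g_t)$ of length at most $3\cdot100^j\tau_t$ and mass at most $\eta^{-2K}\norm{g_t}$. By Lemma~\ref{lem:station}(c), it extends to a walk in $(E,g)$ that starts at $p_t$. Its last solution and $p_{t+1}$ are both supported on the $k+1$ columns $\{u_i : i>l_t\}\cup H_t\cup Z_{t+1}$. So one more move reaches $p_{t+1}$.

\emph{Joining the two runs.} We mark the final objects of the two runs with superscripts $U$ and $V$. Let $Z^V$ be $H^V$ without the shared columns. It has $\tau+1$ members, and its free vectors are independent of the run of $U$.

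Project the last relation \eqref{eq:plant} of the run of $V$ onto $E^U$. Here $x_t=0$, and the shared columns project to zero. By Lemma~\ref{lem:flag}(a), both final scales lie in $[\norm g/n,\norm g]$. Hence the vector in Lemma~\ref{lem:enter} has norm at most
\[
\norm{g^U}/\sigma_k^V+n^4\eps+\delta \leq n^6\eps .
\]
As above, we obtain a walk from the last vertex of the run of $U$ to a solution supported on $H^U\cup Z^V = H^U \cup H^V$. By symmetry, the same holds for the run of $V$. Since $|H^U\cup H^V| = k+1$, one move joins these two solutions.

\emph{Accounting.} Outside the recursive calls there are at most $2k+1$ moves. Each of them accounts for at most $2nN$ Gaussian vectors and a failure probability of at most $n^{-5}$. By Lemma~\ref{lem:count}, the total length is at most
\[
2k+1+3\cdot100^j\,(18k+4\Delta/M) \leq \ell .
\]
The same sum bounds the number of examined vectors and the failure probability. The mass bound for good bases follows from Lemma~\ref{lem:station}(c).
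\end{proof}

\subsection{Upper bound on the diameter}

We apply Proposition~\ref{prop:rec} with $E=\R^n$, $j=J$ and $\kappa=1$. By \eqref{eq:params}, $100^{J+1} = O(n^{O(1/\log\log m)})$, and $\Delta \leq 2n^2$ gives $\ell \leq n^3$. So the procedure succeeds with probability at least $1/2$ and examines at most $2n^4N \leq \sqrt m/2$ vectors. Given at least $m/2$ Gaussian columns that are independent of $U$, $V$ and $g$, we can make $\lfloor\sqrt m\rfloor$ independent attempts. Therefore
\begin{equation}\label{eq:amplify}
\Pr\big[\text{there is no walk from $U$ to $V$ of length at most } 100^{J+1}(n+\Delta/M)\big] \leq 2^{-\lfloor\sqrt m\rfloor}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:augment}]
Apply \eqref{eq:amplify} to the bases $U,V$ of $u,v$. Each move of the walk uses random columns together with columns of only one of $U$ and $V$. Almost surely all such sets have maximal rank, so the walk bounds the distance. In general $\Delta \leq 2n^2$. Under the additional hypothesis both bases are $1$-good, and then $\Delta \leq 2Mn$ by Lemma~\ref{lem:count}.
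\end{proof}

It remains to bound the defect of every basis of a random matrix.

\begin{lemma}\label{lem:defect}
Let $A$ and $c$ be as in Theorem~\ref{thm:main}. With probability at least $1-m^{-2n}$, the following holds for all $g \in \{c,-a_1,\dots,-a_m\}$. Every basis $U \subseteq \{a_1,\dots,a_m\}\setminus\{-g\}$ that is feasible for $g$ has $1$-defect $O(nKM)$.
\end{lemma}
\begin{proof}
Normalize $\norm g=1$. We treat the two reasons for a short step separately. Recall that $\log m/\log(1/\eta) = 1000KM$.

\emph{Jumps of the scale.} Fix $g$ and an ordered $n$-tuple $u_1,\dots,u_n$ of the other vectors. Let $w$ be the coordinate vector of $g$ in the orthonormal basis adapted to the subspaces $L_l$, with independent random signs. Then $w$ is uniform on $\sfe$ and $d_l \geq |w_l|$. Write a standard Gaussian vector $\zeta$ as $\norm\zeta w$. Since $\E|\zeta_1|^{-1/2} \leq 2$ and $\E\norm\zeta^{-n/2} \geq n^{-n/4}$, we get $\E\prod_l|w_l|^{-1/2} \leq n^n$. By Markov's inequality and a union bound, except with probability $m^{-3n}$, all choices of $g$ and of the tuple satisfy $\prod_l d_l \geq m^{-10n}$. By Lemma~\ref{lem:flag}(a),
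\[
\sum_{l=1}^n\log(\sigma_n/\sigma_l) \leq \sum_{l=1}^n \log(n/d_l) \leq 11n\log m .
\]
A step that is short because of (B2) has $\sigma_{l_t+1} > \sigma_{l_{t-1}+1}/\eta$. It adds at least $\log(1/\eta)$ to each of the first $l_{t-1}$ terms on the left. Such steps therefore contribute at most $11n\log m/\log(1/\eta)$ to the defect.

\emph{Nearly dependent columns.} Fix an ordered $n$-tuple and a set $I \subseteq \{1,\dots,n\}$. Expose the vectors from last to first. By (G3), the probability that $\dist(u_i,\spn(u_{i+1},\dots,u_n)) < \eta$ for all $i \in I$ is at most $\prod_{i\in I}(n\eta)^i \leq \eta^{\sum_{i \in I} i/2}$. There are at most $2^nm^n$ choices of the tuple and of $I$. So, except with probability $m^{-3n}$, this event occurs only when
\[
\sum_{i\in I}i \leq 10n\log m/\log(1/\eta).
\]
For each step that is short because of (B3), move the offending vector $u_{l_t+1}$ to position $l_{t-1}+2$. These changes take place in disjoint intervals of positions. Afterwards, each moved vector is within distance $\eta$ of the span of its successors. Such steps therefore contribute at most $10n\log m/\log(1/\eta)$ to the defect.
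\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Almost surely $c,a_1,\dots,a_m$ are in general position. So all vertices are nondegenerate, and walks bound distances.

Fix the indices of two bases $U,V$ and a right-hand side $g$ as in Lemma~\ref{lem:defect}. Condition on these vectors. If both bases are feasible, apply \eqref{eq:amplify} to the remaining columns. There are at most $2m^{2n+1}$ choices, so except with probability $m^{-2n}$ the walk exists for all of them. On the event of Lemma~\ref{lem:defect}, its length is at most
\[
100^{J+1}\cdot O(nK) = O\big(n^{1+O(1/\log\log m)}\big),
\]
where we used $K = 7J+8$ and \eqref{eq:params}. Taking $g=c$ proves the bound for $D(A,c)$.

For $D(A)$, take two vertices and an index $i$ in the support of the second. At most one pivot brings $i$ into the support of the first. The map $y \mapsto (y_j/y_i)_{j\neq i}$ identifies the points of $D(A)$ with $y_i > 0$ with the solutions for $g=-a_i$ that do not use $a_i$. Two consecutive solutions of a walk correspond to points that together use at most $n+2$ columns. They therefore lie on a common face of $D(A)$ of dimension at most one, and the same bound follows.
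\end{proof}

\section{Lower Bounding the Diameter}\label{sec:lower}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Take two disjoint sets of $m' = \lfloor m/2\rfloor$ rows of $A$. By Wendel's theorem~\cite{Wendel}, such a set fails to contain the origin in the interior of its convex hull with probability
\[
2^{-m'+1}\sum_{i=0}^{n-1}\binom{m'-1}{i} \leq m^{-2n}.
\]
Otherwise it positively spans $\R^n$, and so it supports a vertex of $D(A,c)$ and a vertex of $D(A)$. Each polyhedron then has two vertices with disjoint supports, of size $n$ for $D(A,c)$ and $n+1$ for $D(A)$. The supports of adjacent vertices differ by one exchange, which gives both lower bounds. The failure probabilities in the two parts of the proof sum to at most $4m^{-2n} \leq m^{-n}$.
\end{proof}

\end{document}
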